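\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{typearea}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sas}{\ensuremath{\mathrm{St\alpha S}}}
\newcommand{\das}{\ensuremath{\mathrm{D\alpha S}}}
\newcommand{\deq}{\overset{\mathcal{D}}{=}}

\begin{document}
\title{Branching-stable point processes: a short proof of the characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Zanella and Zuyev characterised the point processes that are stable
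  under local branching: they are Cox processes, directed by strictly
  stable random measures, whose points carry independent Yaglom
  multiplicities. We give a short proof of this theorem. The directing
  measure is obtained as the limit of rescaled superpositions of the
  point process itself, and Prokhorov's compactness criterion takes
  the place of harmonic analysis on semigroups. The argument uses
  neither of the previously known special cases, and it applies
  whether or not the Yaglom distribution has a finite mean.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distribution is stable when it can be recovered by adding rescaled
independent copies of itself. For a random measure $\xi$, \emph{strict
$\alpha$-stability} (notation: \sas) means that
\begin{equation}\label{eq:sas}
  t^{1/\alpha}\xi'+(1-t)^{1/\alpha}\xi''\deq\xi,\qquad 0<t<1,
\end{equation}
with $\xi',\xi''$ independent and distributed as $\xi$. Counts do not
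survive multiplication by a fraction, so a discrete theory needs
another kind of scaling. Steutel and van Harn~\cite{SvH79} used
independent thinning. Van Harn, Steutel and Vervaat~\cite{vHSV82} went
on to let each counted individual start a subcritical branching
process with semigroup $\sF$, and they found all the resulting
$\sF$-stable laws on the non-negative integers. The connection with
Poisson mixtures was developed in~\cite{vHS93}, and random vectors
were studied by Bouzar~\cite{Bou13}.

For point processes, Davydov, Molchanov and Zuyev
\cite[Th.~15]{DMZ11} proved that stability under thinning singles out
the Cox processes directed by \sas\ measures. Zanella and Zuyev
\cite[Th.~3]{ZZ15} extended this to every $\sF$: the only change is
that the points of the Cox process acquire independent multiplicities
with the Yaglom distribution of $\sF$. The difficult step is to
produce the directing measure. In~\cite{ZZ15}, which follows the
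method of~\cite{DMZ11}, a candidate for its Laplace functional is
extended to all test functions, linearised and shown to be positive
definite. The theorems of Schoenberg and Bochner on semigroups and an
existence theorem for random measures then complete the construction.

We construct the measure directly. Stability says that $\Phi$ is what
remains of a superposition of many copies of $\Phi$ after a long
period of branching. Multiplied by a suitable constant, this
superposition is a random measure whose Laplace functional can be
written down exactly in terms of $\Phi$. That one formula gives
tightness and identifies the limit. Section~\ref{sec:prelim} lists the
textbook facts we rely on, and Section~\ref{sec:main} contains the
proof. We also explain there that the linearisation in~\cite{ZZ15}
needs the Yaglom distribution to have a finite mean, which our
argument does not.

The idea of rescaling the process from which $\Phi$ descends is
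borrowed from the theory of thinning. It underlies Kallenberg's limit
theorem for thinned point processes~\cite{Kal75} and his derivation
from it \cite[Ch.~16]{Kal02} of Mecke's characterisation of Cox
processes~\cite{Mec68}. We carry it over to branching, with a
logarithmic normalisation of the kind used by Seneta~\cite{Sen68} for
supercritical processes. Neither Kallenberg's nor Mecke's theorem is
invoked. For a different notion of stability, Maillard~\cite{Mai13}
has likewise replaced harmonic analysis by the basic theory of random
measures.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branching processes refresher}

Let $(Y_s)_{s\ge0}$ be a continuous-time Markov branching process with
$Y_0=1$, and let $F_s$ be the probability generating function (p.g.f.)
of $Y_s$. As in~\cite{ZZ15}, the family $\sF=(F_s)_{s\ge0}$ is assumed
to satisfy, on $[0,1]$,
\begin{equation}\label{eq:C}
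  F_{s+r}=F_s\circ F_r,\qquad F_s'(1)=e^{-s},\qquad
  \lim_{s\downarrow0}F_s(z)=z,\qquad \lim_{s\to\infty}F_s(z)=1.
\end{equation}
Write $U(z)=\partial_sF_s(z)|_{s=0}$ for its generator and put
\[
  A(z)=\exp\Bigl\{-\int_0^z\frac{dx}{U(x)}\Bigr\},\qquad B(z)=1-A(z).
\]
The following properties are classical, see \cite[Ch.~III]{AN72} and
\cite[Sec.~V.8]{SvH04}. The function $A$ is a continuous decreasing
bijection of $[0,1]$ onto itself, and
\begin{equation}\label{eq:A}
  A(F_s(z))=e^{-s}A(z),\qquad s\ge0,\ 0\le z\le1.
\end{equation}
The function $B$ is the p.g.f.\ of the \emph{Yaglom distribution}, the
weak limit as $s\to\infty$ of the law of $Y_s$ given $Y_s>0$. We let
$Y_\infty$ denote a random variable with this distribution.

\begin{example}\label{ex:thin}
  If particles die at unit rate and never reproduce, then
  $F_s(z)=1-e^{-s}+e^{-s}z$, $A(z)=1-z$ and $Y_\infty=1$.
\end{example}

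We shall use Yaglom's limit in logarithmic form. For $s>0$ we have
$0<F_s(0)<1$, since $A(F_s(0))=e^{-s}$. So we may define
\begin{equation}\label{eq:As}
  c_s=-\log F_s(0),\qquad A_s(z)=-c_s^{-1}\log F_s(z).
\end{equation}
Like $A$, each $A_s$ is a continuous decreasing bijection of $[0,1]$
onto itself.

\begin{lemma}\label{lem}
  As $s\to\infty$, $A_s\to A$ and $A_s^{-1}\to A^{-1}$ pointwise on
  $[0,1]$.
\end{lemma}
\begin{proof}
  Both $A_s$ and $A$ vanish at $1$. If $z<1$, then $A(z)=e^{-r}$ for
  some $r\ge0$, and $z=F_r(0)$ by~\eqref{eq:A}. With $x=F_s(0)\to1$,
  the semigroup property gives
  \[
    A_s(z)=\frac{\log F_r(x)}{\log x}\longrightarrow F_r'(1)=e^{-r}=A(z).
  \]
  Now if $z<A^{-1}(v)$, then $A(z)>v$, so for large $s$ we have
  $A_s(z)>v$, that is, $z<A_s^{-1}(v)$. The same holds with the
  inequalities reversed. Hence $A_s^{-1}(v)\to A^{-1}(v)$.
\end{proof}

\subsection{Random measures refresher}

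The phase space $\sX$ is locally compact, second countable and
Hausdorff. Random measures on $\sX$ are finite on compact sets, and
point processes are integer-valued random measures. Let $\sU$ be the
class of Borel functions $u:\sX\to[0,1]$ with compact support, and let
$\sV=\{1-u:\ u\in\sU\}$. Composition with $A$, or with $A_s$, is a
bijection from $\sV$ onto $\sU$.

The \emph{Laplace functional} of a random measure $\xi$ and the
\emph{probability generating functional} (p.g.fl.) of a point process
$\Phi$ are
\[
  L_\xi[u]=\E\exp\Bigl\{-\int u\,d\xi\Bigr\},\qquad
  G_\Phi[h]=\E\prod_{x\in\Phi}h(x).
\]
Here $u\ge0$ is bounded and Borel with compact support, $h\in\sV$, and
the points of $\Phi$ are listed with multiplicity. The \emph{Cox
process} directed by $\xi$, which is conditionally Poisson with
intensity $\xi$, has p.g.fl.\ $L_\xi[1-h]$. If each point of $\Phi$ is
replaced by an independent number of points at the same location, this
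number having p.g.f.\ $F$, the resulting process has p.g.fl.\
$G_\Phi[F(h)]$.

We need two general facts, see \cite[Lemma~16.15 and Th.~16.16]{Kal02}.
\begin{description}
\item[Uniqueness.] The law of $\xi$ is determined by the values
  $L_\xi[u]$ for continuous $u\ge0$ with compact support.
\item[Compactness (Prokhorov).] If the random variables $\xi_n(K)$,
  $n\ge1$, are tight for every compact $K$, then a subsequence of
  $(\xi_n)$ converges in distribution, for the vague topology, to a
  random measure $\xi$. Along it, $L_{\xi_n}[u]\to L_\xi[u]$ for all
  continuous $u\in\sU$.
\end{description}
In the uniqueness statement it is enough to take $u\in\sU$, because
$\lambda\mapsto L_\xi[\lambda u]$ is analytic on $(0,\infty)$. Also,
since $L_\Phi[u]=G_\Phi[e^{-u}]$, the law of a point process is
determined by its p.g.fl.\ on continuous strictly positive $h\in\sV$.
In particular, it makes no difference that we allow $h$ to vanish
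while~\cite{ZZ15} does not.

\section{$\sF$-stability for point processes}\label{sec:main}

For $0<t\le1$, let $t\circ_\sF\Phi$ be obtained by letting every point
of $\Phi$ branch on the spot, independently, for time $-\log t$. Its
p.g.fl.\ is $G_\Phi[F_{-\log t}(h)]$. In Example~\ref{ex:thin} this
operation is thinning.

\begin{definition}
  Let $\alpha>0$. Call a point process $\Phi$ \emph{$\sF$-stable with
  exponent $\alpha$} if, for independent copies $\Phi',\Phi''$ of it,
  \[
    t^{1/\alpha}\circ_\sF\Phi'+(1-t)^{1/\alpha}\circ_\sF\Phi''\deq\Phi,
    \qquad 0<t<1.
  \]
  When the operation is thinning, $\Phi$ is called \das.
\end{definition}
For the p.g.fl.\ $G$ of $\Phi$, the condition reads
\begin{equation}\label{eq:stab}
  G[h]=G\bigl[F_{-\alpha^{-1}\log t}(h)\bigr]\,
       G\bigl[F_{-\alpha^{-1}\log(1-t)}(h)\bigr],
  \qquad h\in\sV,\ 0<t<1.
\end{equation}
The empty process satisfies it for every $\alpha$, and so has to be
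excepted from the bound on the exponent below.

\begin{theorem}[Zanella and Zuyev {\cite[Th.~3]{ZZ15}}]\label{th}
  Let $\alpha>0$. The p.g.fl.'s of $\sF$-stable point processes with
  exponent $\alpha$ are exactly the functionals
  \begin{equation}\label{eq:main}
    G[h]=L_\xi[A(h)]=L_\xi[1-B(h)],\qquad h\in\sV,
  \end{equation}
  where $\xi$ is a \sas\ random measure. The law of $\xi$ is
  determined by $G$, and $\alpha\le1$ unless the point process is
  almost surely empty.
\end{theorem}

\begin{proof}
  For an arbitrary random measure $\xi$, let $\Phi_\xi$ be the Cox
  process directed by $\xi$, with its points given independent
  multiplicities distributed as $Y_\infty$. The p.g.fl.\ of $\Phi_\xi$
  is $L_\xi[1-B(h)]=L_\xi[A(h)]$. As $h$ runs through $\sV$, the
  function $u=A(h)$ runs through $\sU$, so this p.g.fl.\ determines
  the law of $\xi$. By~\eqref{eq:A}, condition~\eqref{eq:stab} for
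  $\Phi_\xi$ becomes
  \begin{equation}\label{eq:Lstab}
    L_\xi[u]=L_\xi[t^{1/\alpha}u]\,L_\xi[(1-t)^{1/\alpha}u],
    \qquad u\in\sU,\ 0<t<1,
  \end{equation}
  which by uniqueness is equivalent to~\eqref{eq:sas}. Thus
  \begin{equation}\label{eq:iff}
    \Phi_\xi\text{ is $\sF$-stable with exponent }\alpha
    \quad\Longleftrightarrow\quad \xi\text{ is \sas}.
  \end{equation}

  \medskip\noindent
  \textit{Sufficiency:} If $\xi$ is \sas, then~\eqref{eq:main} is the
  p.g.fl.\ of $\Phi_\xi$, which is $\sF$-stable by~\eqref{eq:iff}.

  \medskip\noindent
  \textit{Necessity:} Let $\Phi$ be $\sF$-stable with exponent
  $\alpha$ and p.g.fl.\ $G$. In view of~\eqref{eq:iff}, we only have
  to find a random measure $\xi$ with $\Phi\deq\Phi_\xi$. Take
  independent copies $\Phi^{(1)},\Phi^{(2)},\dots$ of $\Phi$ and set
  \[
    s_n=\alpha^{-1}n\log2,\qquad
    \xi_n=c_{s_n}\bigl(\Phi^{(1)}+\dots+\Phi^{(2^n)}\bigr).
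  \]
  Apply~\eqref{eq:stab} $n$ times with $t=1/2$, and use
  $F_s=\exp\{-c_sA_s\}$, to get
  \[
    G[h]=G[F_{s_n}(h)]^{2^n}=L_{\xi_n}[A_{s_n}(h)],\qquad h\in\sV.
  \]
  Substituting $h=A_{s_n}^{-1}(u)$, we obtain
  \begin{equation}\label{eq:key}
    L_{\xi_n}[u]=G\bigl[A_{s_n}^{-1}(u)\bigr]
    \longrightarrow G\bigl[A^{-1}(u)\bigr],\qquad u\in\sU.
  \end{equation}
  The limit follows from Lemma~\ref{lem} and bounded convergence,
  since $\Phi$ has only finitely many points in the support of $u$.

  For a compact $K$ and $0<\lambda<1$, take $u=\lambda\mathbf 1_K$
  in~\eqref{eq:key}. As $1-e^{-y}\ge1/2$ for $y\ge1$, Markov's
  inequality yields
  \[
    \limsup_{n\to\infty}\P\{\xi_n(K)\ge1/\lambda\}
    \le2\Bigl(1-\E\bigl[(A^{-1}(\lambda))^{\Phi(K)}\bigr]\Bigr).
  \]
  The right-hand side tends to $0$ as $\lambda\downarrow0$, because
  $A^{-1}(\lambda)\to1$ and $\Phi(K)<\infty$. So the variables
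  $\xi_n(K)$ are tight, and a subsequence of $(\xi_n)$ converges in
  distribution to a random measure $\xi$. For continuous $h\in\sV$,
  \eqref{eq:key} with $u=A(h)$ now gives $L_\xi[A(h)]=G[h]$. By
  uniqueness, $\Phi\deq\Phi_\xi$, so~\eqref{eq:main} holds on all
  of~$\sV$.

  Finally, if $\Phi$ is not almost surely empty, there is a compact
  $K$ for which $\ell(\lambda)=\E e^{-\lambda\xi(K)}$ is strictly
  decreasing. By~\eqref{eq:Lstab} and Jensen's inequality,
  $\ell(1)=\ell(2^{-1/\alpha})^2\le\ell(2^{1-1/\alpha})$. Hence
  $2^{1-1/\alpha}\le1$, that is, $\alpha\le1$.
\end{proof}

The cluster form of the result, \cite[Cor.~1]{ZZ15}, follows at once.

\begin{corollary}
  The $\sF$-stable point processes with exponent $\alpha$ are, in
  distribution, exactly the \das\ processes whose points have been
  given independent multiplicities distributed as $Y_\infty$.
\end{corollary}
\begin{proof}
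  Theorem~\ref{th}, applied to Example~\ref{ex:thin}, identifies the
  \das\ processes with the Cox processes directed by \sas\ measures.
  Adding the multiplicities gives the processes $\Phi_\xi$ of the
  theorem for $\sF$.
\end{proof}

\begin{remark}\label{rem}
  All subsequential limits of $(\xi_n)$ have the same law, so the
  whole sequence converges in distribution to $\xi$. As for the
  normalisation, writing $x=F_s(0)$ we have
  \[
    e^sc_s=\frac{-\log x}{A(x)}\longrightarrow
    \frac1{B'(1)}=\frac1{\E Y_\infty},\qquad s\to\infty.
  \]
  The factor that we apply to $m=2^n$ copies of $\Phi$ is therefore of
  order $m^{-1/\alpha}$ if $\E Y_\infty<\infty$, and of smaller order
  otherwise. The proof in~\cite{ZZ15} compares
  $A^{-1}(m^{-1/\alpha}u)$ with
  $\exp\{(A^{-1})'(0)\,m^{-1/\alpha}u\}$ and relies on
  $(A^{-1})'(0)<0$. Since $(A^{-1})'(0)=-1/\E Y_\infty$, that step
  covers only the first case. The next example shows that the second
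  case does occur under~\eqref{eq:C}.
\end{remark}

\begin{example}
  Let $U(z)=1-z+\int_0^1(1-z)^{1+\beta}\,d\beta$. Then $U(0)=2$,
  $U'(0)=-5/2$, $U(1)=0$, $U'(1)=-1$, and the Taylor coefficients of
  $U$ at $0$ of order at least two are non-negative. So $U$ generates
  a process satisfying~\eqref{eq:C}, with branching rate $5/2$ and
  offspring p.g.f.\ $z+\frac25U(z)$. We have $U(x)=(1-x)(1+g(x))$ with
  $g(x)=x/|\log(1-x)|$, whence
  \[
    \log\E Y_\infty=\lim_{z\uparrow1}\log\frac{A(z)}{1-z}
    =\int_0^1\frac{g(x)\,dx}{(1-x)(1+g(x))}=\infty.
  \]
\end{example}

\section{Discussion}

The proof separates two properties of an $\sF$-stable process $\Phi$.
The first is that $\Phi$ has the law of $t\circ_\sF\Psi_t$, for some
point process $\Psi_t$, with $t$ arbitrarily small. This is all that
the construction of $\xi$ uses, and for thinning it is Mecke's
condition. The second is the stability equation itself, which
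\eqref{eq:A} transfers to $\xi$. Locality of the branching enters
through the pointwise inversion of $A_s$ in~\eqref{eq:key}. For the
more general operations of~\cite[Sec.~4]{ZZ15}, in which particles may
also move, this inversion is not available, and we make no claim about
them.

\begin{thebibliography}{99}

\bibitem{AN72}
K.~B. Athreya and P.~E. Ney, \emph{Branching Processes}, Springer,
1972.

\bibitem{Bou13}
N.~Bouzar, Characterizations of $\sF$-stable and $\sF$-semistable
distributions, \emph{Probab. Math. Statist.} \textbf{33} (2013),
149--174.

\bibitem{DMZ11}
Yu.~Davydov, I.~Molchanov and S.~Zuyev, Stability for random measures,
point processes and discrete semigroups, \emph{Bernoulli} \textbf{17}
(2011), 1015--1043.

\bibitem{vHS93}
K.~van Harn and F.~W. Steutel, Stability equations for processes with
stationary independent increments using branching processes and
Poisson mixtures, \emph{Stochastic Process. Appl.} \textbf{45} (1993),
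209--230.

\bibitem{vHSV82}
K.~van Harn, F.~W. Steutel and W.~Vervaat, Self-decomposable discrete
distributions and branching processes, \emph{Z. Wahrsch. Verw.
Gebiete} \textbf{61} (1982), 97--118.

\bibitem{Kal75}
O.~Kallenberg, Limits of compound and thinned point processes,
\emph{J. Appl. Probab.} \textbf{12} (1975), 269--278.

\bibitem{Kal02}
O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
Springer, 2002.

\bibitem{Mai13}
P.~Maillard, A note on stable point processes occurring in branching
Brownian motion, \emph{Electron. Commun. Probab.} \textbf{18} (2013);
arXiv:1102.1888.

\bibitem{Mec68}
J.~Mecke, Eine charakteristische Eigenschaft der doppelt
stochastischen Poissonschen Prozesse, \emph{Z. Wahrsch. Verw. Gebiete}
\textbf{11} (1968), 74--81.

\bibitem{Sen68}
E.~Seneta, On recent theorems concerning the supercritical
Galton--Watson process, \emph{Ann. Math. Statist.} \textbf{39} (1968),
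2098--2102.

\bibitem{SvH79}
F.~W. Steutel and K.~van Harn, Discrete analogues of
self-decomposability and stability, \emph{Ann. Probab.} \textbf{7}
(1979), 893--899.

\bibitem{SvH04}
F.~W. Steutel and K.~van Harn, \emph{Infinite Divisibility of
Probability Distributions on the Real Line}, Marcel Dekker, 2004.

\bibitem{ZZ15}
G.~Zanella and S.~Zuyev, Branching-stable point processes,
\emph{Electron. J. Probab.} \textbf{20} (2015), no.~119, 1--26.
Statement numbers and comments on the proof refer to the preprint
arXiv:1503.01329.

\end{thebibliography}
\end{document}
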